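\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact $L^p$ range of the sharp propagation of chaos rate for fully superlinear McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider McKean--Vlasov SDEs whose drift and diffusion contain monotone interaction kernels of polynomial growth $q+1$, with an initial value in $L^{p_0}$, $p_0>2(q+1)$. Soni, Neelima, Kumar and dos Reis obtained the strong propagation of chaos rate $N^{-1/2}$ in $L^p$ under an extra symmetry condition on the drift kernel. For $p>2$ and dimension $d\ge2$, that condition turns out to exclude all superlinear power growth.

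We prove three results.
(a) The equation is well posed and keeps its $p_0$-th moment without any extra symmetry. The kernels need not be convolutions.
(b) The dimension-free rate $N^{-1/2}$ holds in $L^p$ without any extra symmetry. For a class containing the odd convolution kernels, it holds for
\[
2\le p\le p_0/\gamma_q,\qquad \gamma_q=\max\Big\{q,\frac{2q+1}{q+1}\Big\}.
\]
(c) This range is exact. For every $q>0$ and every $p>p_0/\gamma_q$, the rate fails for a noiseless convolution model in the plane.
\end{abstract}

\textbf{MSC2020 subject classifications:} Primary: 60H10, 60K35. Secondary: 65C35.

{\footnotesize\tableofcontents}

\section{Introduction}

A McKean--Vlasov stochastic differential equation (MV-SDE) describes a typical member of a large population with weak pairwise interactions. In practice it is replaced by a system of $N$ interacting particles. Propagation of chaos (PoC) estimates measure the resulting error. For Lipschitz kernels, the synchronous coupling \cite{Sznitman} gives a strong error of order $N^{-1/2}$ in every dimension.

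This article concerns the equation
\begin{equation}\label{MV}
dX_t=\int_{\R^d}\{f(X_t,y)+b(t,X_t,y)\}\mu_t(dy)\,dt+\int_{\R^d}\{g(X_t,y)+\sigma(t,X_t,y)\}\mu_t(dy)\,dW_t
\end{equation}
on $[0,T]$, where $\mu_t$ is the law of $X_t$. The maps $b,\sigma$ may be superlinear in the state and are Lipschitz in $y$. The kernels $f,g$ may be superlinear in both variables. The model case is the granular media kernel $f(x,y)=-|x-y|^q(x-y)$. We ask for which $p$ the $L^p$ error is of order $N^{-1/2}$, given that $X_0\in L^{p_0}$.

\smallskip
\emph{Well-posedness and moments.}
For an odd, one-sided Lipschitz convolution kernel, exchanging $x$ and $y$ gives a bound on the second moment. Higher moments are harder. With additive or linearly growing noise they can be obtained by centring the solution or comparing two independent copies; see \cite{CGM} and the account in \cite[Remark 2.6]{CRS}. With superlinear noise, Chen, dos Reis and Stockinger \cite{CRS} impose an additional symmetry condition when $d>1$. Theorem 2.1 of Soni, Neelima, Kumar and dos Reis \cite{SNKR} is stated without that condition and also without oddness. It does not hold in that generality: Proposition \ref{prop:blow} gives an example that blows up.

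\emph{Our contribution.}
Theorem \ref{thm:wp} gives well-posedness and moment bounds when the two-particle field $(x,y)\mapsto(f(x,y),f(y,x))$ is one-sided Lipschitz. This covers the odd convolution kernels, and also kernels such as $-(|x|^2+|y|^2)x$. No additional symmetry is needed.

\smallskip
\emph{Sharp rates for propagation of chaos.}
The closest result to ours is \cite[Theorem 3.3]{SNKR}. Its hypotheses force $f(x,y)=F(x-y)$ with $F$ odd, and include the \emph{extra symmetry} condition
\begin{equation}\label{ES}
(|u|^{p-2}-|v|^{p-2})\,\ip{u+v}{F(z+u-v)-F(z)}\le L(|u|^p+|v|^p),\qquad u,v,z\in\R^d .
\end{equation}
This is the first inequality of \cite[Assumption 3.3]{SNKR}. It makes the particle system stable in $\ell^p$, and the rate then follows from a conditional Rosenthal inequality. Condition \eqref{ES} is void for $p=2$. For $p>2$ and $d\ge2$ it forces $F(z)=O(|z|\log^2|z|)$ at infinity (Proposition \ref{prop:rigid}), so it fails for the model kernel for every $q>0$.

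The range stated in \cite{SNKR} is $p\le2p_0/(q+1)$. The proof there uses moments of order $p(q+1)$ to estimate the term $A_5$, and so covers $p\le p_0/(q+1)$. The stated range is false at least when $q<1$; see Remark \ref{rem:lin}.

Later work treats locally monotone coefficients. Liu, Guo, Gao and Yuan \cite{LGGY} prove PoC without a rate. Hong, Liu and Yang \cite{HLY} obtain nearly optimal dimension-free mean-square rates, also in infinite dimensions. Their classes of equations are not contained in ours. Table \ref{tab} summarises the comparison.

\begin{table}[htb]
\centering\footnotesize
\caption{Strong PoC with superlinear dependence on the measure.}\label{tab}
\smallskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Paper & Interaction & Extra symmetry & Norm & Rate in $N$\\ \hline\hline
\cite{CRS} & convolution $+$ $W^{(2)}$-Lipschitz & for moments & $L^2$ & depends on $d$\\ \hline
\cite{SNKR} & convolution & \eqref{ES} & $L^p$, proved for $p\le p_0/(q+1)$ & $1/2$\\ \hline
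\cite{LGGY} & locally monotone & no & $L^p$ & none\\ \hline
\cite{HLY} & locally monotone & no & $L^2$ & $1/2-\varepsilon$\\ \hline\hline
This work & convolution & no & $L^p$, $p\le p_0/\gamma_q$ (exact) & $1/2$\\ \hline
This work & general monotone kernel & no & $L^p$, $p\le p_0/(q+1)$ & $1/2$\\ \hline
\end{tabular}
\end{table}

\emph{Our contribution.}
Set
\[
\beta_q:=\frac{2q+1}{q+1},\qquad \gamma_q:=\max\{q,\beta_q\},\qquad\text{so that }1<\gamma_q<q+1 .
\]
Theorem \ref{thm:poc} removes \eqref{ES} and proves the rate $N^{-1/2}$ for $2\le p\le p_0/\gamma_q$, endpoint included. Theorem \ref{thm:opt} shows that the rate can fail for every larger $p$. The two exponents come from different mechanisms. A particle at distance $R$ can amplify the fluctuations of the others by a factor $R^q$. It can also give them a total impulse $R^{\beta_q}$, which then feeds back on it. The two exponents agree when $q$ is the golden ratio.

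The proof uses only $\ell^2$ stability, but applies it to three sets of particles: all but one, a single one, and all of them. Monotonicity also bounds the time integral of the force by a quantity of degree $\gamma_q$, although the force itself has degree $q+1$. We borrow the conditioning on one particle from \cite{SNKR}. The use of a stopping time to isolate a rare event follows \cite{GHV,Vaes}.

We do not treat the time discretisation or the long-time behaviour studied in \cite{SNKR}. Exactness refers to the whole class of equations with $d\ge2$ and $p_0>2(q+1)$. A particular kernel, or the subclass satisfying \eqref{ES}, may allow larger $p$.

\medskip
Section \ref{sec:wp} contains the assumptions and well-posedness. Section \ref{sec:poc} proves the PoC estimate, and Section \ref{sec:opt} proves that its range is exact. Auxiliary results are in Appendix \ref{app}.

\subsection*{Notations}
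We write $|\cdot|$ for Euclidean and Frobenius norms, also on products of spaces, and $[x]:=(1+|x|^2)^{1/2}$. The quadratic Wasserstein distance is $W^{(2)}$. For a function of time, $\|h\|_{\nu,t}:=(\int_0^t|h_s|^\nu ds)^{1/\nu}$. For a kernel $\varphi$ we set $\varphi^\mu(x):=\int\varphi(x,y)\mu(dy)$ and $\bar\varphi:=\varphi^{\mu_t}$. The time variable is often suppressed.

In Sections \ref{sec:wp} and \ref{sec:poc}, $K$ is a constant that may change between occurrences. It depends on $T$, on the exponents and constants in the hypotheses, on $\E|X_0|^{p_0}$ and on the local bounds of $b(\cdot,\cdot,0)$. It does not depend on $N$, and has no other dependence on the dimensions.

\section{Well-posedness of MV-SDEs without extra symmetry}\label{sec:wp}

Let $W$ be an $l$-dimensional Brownian motion and let $X_0$ be an independent $\R^d$-valued random variable. The maps $f,b$ take values in $\R^d$, and $g,\sigma$ in $\R^{d\times l}$. Fix
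\[
q>0,\qquad p_0>2(q+1),\qquad p_1>2,\qquad \kappa>\kappa'>p_0-1,\qquad L>0 .
\]
The inequalities below are required for all values of their variables.

\begin{assumption}\label{A1}
$\E|X_0|^{p_0}<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
The maps $b,\sigma$ are continuous, and
\begin{align*}
\ip{x}{b(t,x,y)}+\kappa|\sigma(t,x,y)|^2&\le L(1+|x|^2+|y|^2),\\
\ip{x-x'}{b(t,x,y)-b(t,x',y')}+(p_1-1)|\sigma(t,x,y)-\sigma(t,x',y')|^2&\le L(|x-x'|^2+|y-y'|^2),\\
|b(t,x,y)-b(t,x,y')|&\le L|y-y'| .
\end{align*}
\end{assumption}

For $w=(x,y)\in\R^{2d}$, put $\Phi_1(w):=(f(x,y),f(y,x))$ and $\Phi_2(w):=(g(x,y),g(y,x))$.

\begin{assumption}\label{A3}
We have $|f(0,0)|+|g(0,0)|\le L$, and
\begin{align}
\ip{w-w'}{\Phi_1(w)-\Phi_1(w')}+(p_1-1)|\Phi_2(w)-\Phi_2(w')|^2&\le L|w-w'|^2,\label{pair}\\
\ip{x-x'}{f(x,y)-f(x',y)}+\kappa|g(x,y)-g(x',y)|^2&\le L|x-x'|^2,\label{own}\\
|f(w)-f(w')|&\le L(1+|w|+|w'|)^q|w-w'| .\label{poly}
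\end{align}
\end{assumption}

Apart from the size of its constant $\kappa$, \eqref{own} follows from \eqref{pair} with $y=y'$. If $g$ and $\sigma$ are Lipschitz, then $p_1$ and $\kappa$ can be taken arbitrarily large. In that case \eqref{pair} holds, for example, for $f=-\nabla_xV$ with $V(x,y)=V(y,x)$ convex.

\begin{remark}\label{rem:cons}
By \eqref{pair} and \eqref{poly}, $g$ also satisfies \eqref{poly} with some constant $K$. Hence $|f(w)|+|g(w)|\le K[w]^{q+1}$. Assumption \ref{A2} with $x=x'$ shows that $\sigma$ is Lipschitz in $y$.

Put $a_1:=f+b$ and $a_2:=g+\sigma$. With $\Delta_\nu:=a_\nu(x,y)-a_\nu(x',y')$ and $\tilde\Delta_\nu:=a_\nu(y,x)-a_\nu(y',x')$, we have
\begin{equation}\label{pair-a}
\ip{x-x'}{\Delta_1}+\ip{y-y'}{\tilde\Delta_1}+\tfrac{p_1-1}{2}\big(|\Delta_2|^2+|\tilde\Delta_2|^2\big)\le K(|x-x'|^2+|y-y'|^2).
\end{equation}
If the integrals of $[y]^{p_0}$ against $\mu$ and $\mu'$ are at most $M$, then
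\begin{align}
\ip{x}{a_1^\mu(x)}+\tfrac{\kappa'}2|a_2^\mu(x)|^2&\le K_M[x]^2,\label{coer}\\
|a_\nu^\mu(x)-a_\nu^{\mu'}(x)|&\le K_M[x]^q\,W^{(2)}(\mu,\mu'),\qquad\nu=1,2.\label{lipmu}
\end{align}
The first bound follows from \eqref{own} with $x'=0$, Assumption \ref{A2} and Jensen's inequality. The second follows from the Cauchy--Schwarz inequality.
\end{remark}

\begin{theorem}[Existence, uniqueness and moments]\label{thm:wp}
Under Assumptions \ref{A1}--\ref{A3}, MV-SDE \eqref{MV} has a unique strong solution with $\sup_{t\le T}\E|X_t|^{p_0}<\infty$. It satisfies $\E\sup_{t\le T}|X_t|^{p_0}\le K$.
\end{theorem}

\begin{proof}
\emph{Step 1: local existence and uniqueness.}
Let $M=2\E[X_0]^{p_0}$. Consider the $W^{(2)}$-continuous flows $(\mu_t)_{t\le\delta}$ with $\int[y]^{p_0}\mu_t(dy)\le M$. They form a complete space for the uniform $W^{(2)}$ distance.

For each such flow, the SDE with coefficients $a_1^{\mu_t},a_2^{\mu_t}$ and initial value $X_0$ has a unique strong solution $X^\mu$, by Lemma \ref{lem:classical}(i). It\^o's formula and \eqref{coer} give $\E[X_t^\mu]^{p_0}\le e^{p_0K_Mt}M/2$. The flow of laws of $X^\mu$ is $W^{(2)}$-continuous by uniform integrability. By \eqref{pair-a} with $y=y'$ and \eqref{lipmu},
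\[
\E|X^\mu_t-X^{\mu'}_t|^2\le K_M\int_0^tW^{(2)}(\mu_s,\mu'_s)^2ds .
\]
So the map sending $\mu$ to the flow of laws of $X^\mu$ is a contraction of this space, for some $\delta=\delta(M)>0$. The same estimate and Gr\"onwall's lemma give uniqueness on any interval.

To continue the solution up to $T$, it suffices to prove $\E[X_t]^{p_0}\le K$ for every solution with bounded $p_0$-th moment on an interval $[0,S]\subset[0,T]$, with $K$ independent of $S$.

\emph{Step 2: the dissipation is integrable.}
Fix $c\in(1,\min\{p_1-1,\kappa\})$. Lemma \ref{lem:mono} with $w_0=0$ gives, for every $r>0$,
\begin{equation}\label{bbar}
r|\bar b(x)|\le-\ip{x}{\bar b(x)}+K_r([x]^2+\E[X_t]^2).
\end{equation}
Apply the same lemma to $\Phi_1$, and use \eqref{pair} with $w'=0$ and Assumption \ref{A2}. For $K$ large enough,
\begin{align*}
d_f(w)&:=K[w]^2-\ip{w}{\Phi_1(w)}\ge\max\{|\Phi_1(w)|,\,c|\Phi_2(w)|^2\},\\
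d_b(t,x)&:=K([x]^2+\E[X_t]^2)-\ip{x}{\bar b(x)}\ge\max\{|\bar b(x)|,\,c|\bar\sigma(x)|^2\}.
\end{align*}
Let $X'$ be an independent copy of $X$, and set $\ell(t):=\frac12\E d_f(X_t,X'_t)+\E d_b(t,X_t)$. For $w=(X_t,X_t')$ we have $\E\ip{w}{\Phi_1(w)}=2\E\ip{X_t}{\bar f(X_t)}$. Therefore
\begin{equation}\label{ell}
-\E\ip{X_t}{\bar f(X_t)}\le\ell,\qquad \E|\bar f(X_t)|+\E|\bar b(X_t)|\le2\ell,\qquad \E|\bar g(X_t)|^2+\E|\bar\sigma(X_t)|^2\le\ell/c .
\end{equation}
It\^o's formula now gives
\[
\E[X_t]^2+2(1-1/c)\int_0^t\ell(s)ds\le\E[X_0]^2+K\int_0^t\E[X_s]^2ds .
\]
The localisation is removed by dominated convergence for the terms in $f,g$, and by Fatou's lemma for $d_b$. Hence $\sup_{t\le S}\E[X_t]^2+\int_0^S\ell\le K$. The mean $m_t:=\E X_t$ is therefore bounded by $K$ and absolutely continuous, with $|\dot m|\le2\ell$.

\emph{Step 3: coercivity around the mean.}
By Jensen's inequality, \eqref{own} holds for $\bar f,\bar g$. Integrating it in $x'$ against $\mu_t$ gives
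\[
\ip{x-m_t}{\bar f(x)}+\kappa\E|\bar g(x)-\bar g(X_t)|^2\le K[x]^2+\ip{x}{\E\bar f(X_t)}-\E\ip{X_t}{\bar f(X_t)} .
\]
By \eqref{ell} and Young's inequality,
\[
\ip{x-m_t}{\bar f(x)}+\kappa'|\bar g(x)|^2\le K(1+\ell)[x]^2 .
\]
Next use \eqref{bbar} with $r$ so large that $|m_t|\le(1-\kappa'/\kappa)r$. This gives
\[
\ip{x-m_t}{\bar b(x)}\le\tfrac{\kappa'}{\kappa}\ip{x}{\bar b(x)}+K[x]^2\le-\kappa'|\bar\sigma(x)|^2+K[x]^2 .
\]
Thus $Y=X-m$ satisfies $\ip{Y}{\bar a_1(X)-\dot m}+\frac{\kappa'}2|\bar a_2(X)|^2\le K(1+\ell)[Y]^2$. Since $\kappa'>p_0-1$, It\^o's formula yields
\[
\E[Y_t]^{p_0}\le\E[Y_0]^{p_0}\exp\Big(K\int_0^t(1+\ell)\Big)\le K .
\]
This proves global existence. The bound on the supremum follows from \eqref{coer} and Lemma \ref{lem:stab}(i).
\end{proof}

The next example satisfies all our hypotheses with $q=1$, except \eqref{pair}. So \eqref{pair} cannot be dropped. The example also satisfies Assumptions 2.1--2.3 of \cite{SNKR}, which is why we could not quote Theorem 2.1 of that paper.

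\begin{proposition}\label{prop:blow}
Let $d=l=1$, $f(x,y)=((y-x)^+)^2$, $g=b=0$, $\sigma(t,x,y)=x$ and $X_0=x_0\ge8$. If $T\ge820\,x_0^{-1/3}$, then \eqref{MV} has no solution with $\sup_{t\le T}\E X_t^2<\infty$.
\end{proposition}

\begin{proof}
Suppose that there is one. The drift is nonnegative, so $X\ge0$. The mean $m$ and the variance $V$ satisfy $\dot m=\E\bar f(X_t)=V$. Consider a time interval of length $\delta$ on which $m\in[M,2M]$, where $M\ge8$. The integral of $V$ over it is at most $M$.

Put $s=M^{2/3}\le M/2$, $\phi(y)=(s^2+y^2)^{1/2}$ and $Y=X-m$. Then $|\phi'|\le1$ and $0\le\E\phi(Y)\le s+2m\le5M$. On $\{|Y|\le s\}$ we have $\frac12\phi''(Y)X^2\ge M^2/(24s)$. It\^o's formula and Chebyshev's inequality give
\[
\frac{d}{dt}\E\phi(Y_t)\ge-2V+\frac{M^2}{24s}\Big(1-\frac V{s^2}\Big).
\]
Integrating, we find $\delta\le168s/M+M/s^2=169M^{-1/3}$. Since $m$ is nondecreasing and bounded, summing over $M=2^jx_0$ gives $T<820x_0^{-1/3}$.
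\end{proof}

\section{The particle system and the sharp rate of propagation of chaos}\label{sec:poc}

Let $(X_0^i,W^i)$, $1\le i\le N$, be independent copies of $(X_0,W)$, and let $X^i$ be the corresponding solutions of \eqref{MV}. The interacting particle system is
\begin{equation}\label{IPS}
dX^{i,N}_t=\frac1N\sum_{j=1}^Na_1(t,X^{i,N}_t,X^{j,N}_t)\,dt+\frac1N\sum_{j=1}^Na_2(t,X^{i,N}_t,X^{j,N}_t)\,dW^i_t,\qquad X_0^{i,N}=X_0^i .
\end{equation}
Summing \eqref{pair-a} over all pairs of particles shows that Lemma \ref{lem:classical}(i) applies. So \eqref{IPS} has a unique strong solution. Because the sums include $j=i$, we record the growth of the kernels on the diagonal.

\begin{assumption}\label{A4}
The number $\gamma\in[\gamma_q,q+1]$ is such that $|f(x,x)|+|g(x,x)|\le L[x]^\gamma$ for all $x$.
\end{assumption}

After enlarging $L$, this always holds with $\gamma=q+1$. For convolution kernels it holds with $\gamma=\gamma_q$. In all cases $p_0/\gamma>2$.

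\begin{theorem}[Sharp PoC rate without extra symmetry]\label{thm:poc}
Let Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold. Let $2\le p\le p_0/\gamma$ and $p<p_1$. Then, for all $N$,
\begin{equation}\label{main}
\max_{i\le N}\,\sup_{t\le T}\E|X^{i,N}_t-X^i_t|^p\le\E\sup_{t\le T}\frac1N\sum_{i=1}^N|X^{i,N}_t-X^i_t|^p\le KN^{-p/2}.
\end{equation}
If $p>2$, then also $\E\sup_{t\le T}|X^{i,N}_t-X^i_t|^{p-2}\le KN^{-(p-2)/2}$ for every $i$.
\end{theorem}

\begin{corollary}\label{cor}
Assume the hypotheses of \cite[Theorem 3.3]{SNKR}, with \eqref{ES} deleted. Then \eqref{main} holds if $2\le p<p_0/\gamma_q$. This range strictly contains $[2,p_0/(q+1)]$.
\end{corollary}

\begin{proof}
Assumption 2.3 of \cite{SNKR} gives $f(x,y)=F(x-y)$ and $g(x,y)=G(x-y)$. It also gives \eqref{poly}, and \eqref{own} with $\kappa=p_0-1$. The remaining inequality of Assumption 3.3 there is
\[
\ip{z-z'}{F(z)-F(z')}+4(p-1)|G(z)-G(z')|^2\le L|z-z'|^2 .
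\]
Since $F$ is odd, averaging this over $(z,z')$ and $(-z,-z')$ gives \eqref{pair} with $p_1=2p-1>p$. Assumption 3.2 there implies our Assumption \ref{A2} with the same $p_1$ and $\kappa$. Now apply Theorem \ref{thm:poc} with $\gamma=\gamma_q$ and a slightly smaller $p_0$.
\end{proof}

\begin{remark}\label{rem:lin}
Take $f(x,y)=y-x$ and $g=b=\sigma=0$, so that \eqref{ES} holds. Then
\[
X^{i,N}_t-X^i_t=(1-e^{-t})\Big(\frac1N\sum_jX_0^j-\E X_0\Big).
\]
Hence the exponent $1/2$ cannot be improved. Moreover, the $L^p$ error is infinite if $X_0\notin L^p$. So no range of validity can contain an exponent $p>p_0$, as $[2,2p_0/(q+1)]$ does when $q<1$.
\end{remark}

The hypotheses of Theorem \ref{thm:poc} are in force for the rest of this section.

\subsection{The time integral of the force}

\begin{lemma}\label{lem:force}
There are Borel functions $h_1,h_2\ge0$ on $[0,T]\times\R^d$ such that, for $\nu=1,2$,
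\begin{equation}\label{hbound}
|a_\nu(x,y)-\bar a_\nu(x)|\le[x]^\gamma h_\nu(t,y),\qquad|a_\nu(x,x)-\bar a_\nu(x)|\le h_\nu(t,x),\qquad\E h_\nu(t,X_t)^2\le K .
\end{equation}
Moreover, the continuous increasing process
\[
\Theta_t:=\sup_{s\le t}[X_s]^\gamma+\|h_1(\cdot,X)\|_{1,t}+\|h_2(\cdot,X)\|_{2,t}
\]
satisfies $\E\Theta_T^{p_0/\gamma}\le K$.
\end{lemma}

\begin{proof}
Let $H_\nu(x):=\int|\Phi_\nu(x,y)|\mu_t(dy)$ and $h_\nu(t,x):=K([x]^\gamma+H_\nu(x))$, with $K$ large. Then $h_\nu\le K[x]^{q+1}$, which gives the third bound in \eqref{hbound}. The second follows from Assumption \ref{A4} and the Lipschitz property of $b,\sigma$ in $y$.

In the first bound, $b$ and $\sigma$ contribute at most $K[y]$. For $|y|\le|x|$, \eqref{poly} and Remark \ref{rem:cons} give
\[
\int|\Phi_\nu(x,y)-\Phi_\nu(x,y')|\mu_t(dy')\le K[x]^q[y].
\]
This settles the case $|y|\le|x|$, since $\gamma\ge\max\{q,1\}$. If $|x|\le|y|$, the same estimate with $x$ and $y$ exchanged gives $|\Phi_\nu(y,x)|\le H_\nu(y)+K[y]^q[x]$. Also $|\bar f(x)|+|\bar g(x)|\le K[x]^{q+1}\le K[x][y]^q$. This proves \eqref{hbound}.

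Define $\D_t(x):=K[x]^2-\ip{x}{\bar a_1(x)}$. By \eqref{coer} and Assumption \ref{A2}, we can choose $K$ so that
\[
\D_t(x)\ge[x]^2+\tfrac{\kappa'}2|\bar a_2(x)|^2,\qquad \D_t(x)\ge-\ip{x}{\bar f(x)} .
\]
Apply Lemma \ref{lem:mono} to $\Phi_1$ with $w=(x,y)$, $w_0=(0,y)$ and $r=[x]^{1/(q+1)}$. Apply \eqref{pair} with $w'=(0,y)$. We obtain
\begin{align*}
r|\Phi_1(x,y)|&\le-\ip{x}{f(x,y)}+K[x]^2[y]^{q+1},\\
|\Phi_2(x,y)|^2&\le-2\ip{x}{f(x,y)}+K[x]^2[y]^{2q+2}.
\end{align*}
Since $1/r=[x]^{\beta_q-2}$, integration in $y$ gives
\begin{equation}\label{HD}
H_1(x)\le K[x]^{\beta_q-2}\D_t(x),\qquad H_2(x)^2\le K\D_t(x).
\end{equation}

For $\alpha\in\{\beta_q,2\}$, let $C^\alpha_t:=\int_0^t[X_s]^{\alpha-2}\D_s(X_s)ds$. As $\alpha\le2$, the drift of $[X]^\alpha$ is at most
\[
\alpha[X]^{\alpha-2}\big(\ip{X}{\bar a_1(X)}+\tfrac12|\bar a_2(X)|^2\big)\le K[X]^\alpha-\alpha(1-1/\kappa')[X]^{\alpha-2}\D(X).
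\]
By localisation, $\E[C^\alpha_T-C^\alpha_\tau\mid\mathcal F_\tau]\le K\E[\sup_{t\le T}[X_t]^\alpha\mid\mathcal F_\tau]$ for every stopping time $\tau\le T$. Lemma \ref{lem:classical}(ii) and Theorem \ref{thm:wp} give $\E(C_T^\alpha)^{p_0/\alpha}\le K$. By \eqref{HD},
\[
\Theta_T\le K\Big(\sup_{t\le T}[X_t]^\gamma+C_T^{\beta_q}+(C_T^{2})^{1/2}\Big).
\]
The claim follows because $\gamma\ge\beta_q>1$.
\end{proof}

\subsection{The sampling error}

Let $\G^k$ be the $\sigma$-field generated by $X_0^k$ and the whole path of $W^k$. Call a nonnegative random variable $Z$ \emph{moderate} if
\[
\E[Z^m\mid\G^k]\le K_m\qquad\text{for all }m\in\mathbb N\text{ and }k\le N,
\]
with $K_m$ independent of $N$ and of all particle indices. Sums and products of a fixed number of moderate variables are moderate, and so are their positive powers. The letter $Z$ denotes a moderate variable that may change between occurrences.

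Suppose that $v_j\in[0,1]$ is $\G^j$-measurable and $\sum_j\E v_j\le K$. By independence,
\begin{equation}\label{expo}
\E\big[e^{\sum_jv_j}\mid\G^i\vee\G^k\big]\le e^2\prod_j(1+2\E v_j)\le K .
\end{equation}
In particular, $\sum_jv_j$ is moderate.

Let $\Theta^i$ be the process of Lemma \ref{lem:force} built from $X^i$, and set
\[
\theta_i:=\Theta_T^i/\sqrt N,\qquad w_i:=\theta_i\wedge1,\qquad\tau_0:=T\wedge\inf\{t:\max_i\Theta^i_t\ge\sqrt N\}.
\]
Then $w_i\ge N^{-1/2}$, and $\sum_iw_i^2$ is moderate by \eqref{expo}. Conditioning on $\G^i$ shows that, for every moderate $Z$,
\begin{equation}\label{thetaZ}
\E[\theta_i^pZ]\le KN^{-p/2}.
\end{equation}
The sampling errors are
\[
\eta^i_{\nu,t}:=\frac1N\sum_{j=1}^N\big\{a_\nu(X^i_t,X^j_t)-\bar a_\nu(X^i_t)\big\},\qquad\eta_\nu:=(\eta^1_\nu,\dots,\eta^N_\nu).
\]

\begin{lemma}\label{lem:samp}
For $\nu=1,2$ and $i\le N$,
\[
\|\eta^i_\nu\|_{\nu,\tau_0}\le\theta_iZ,\qquad\|\eta_\nu\|_{\nu,\tau_0}\le Z,\qquad\|\eta_\nu\|_{\nu,T}\le Z+R,
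\]
where $R\ge0$ satisfies $\E R^p\le KN^{1-p/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: truncation.}
Fix $\nu$ and write
\[
h^j_t:=h_\nu(t,X^j_t),\qquad\phi^{ij}_t:=[X^i_t]^{-\gamma}\{a_\nu(X^i_t,X^j_t)-\bar a_\nu(X^i_t)\}.
\]
Then $|\phi^{ij}_t|\le h^j_t$. Let $v^j_t:=h^j_t$ if $\nu=1$, and $v^j_t:=\|h^j\|_{2,T}$ if $\nu=2$. In both cases $\E(v^j_t)^2\le K$. Define
\[
\chi^j_t:=\frac{h^j_t}{\sqrt N}\one_{\{v^j_t>\sqrt N\}},\qquad
\zeta^i_t:=\frac1{\sqrt N}\Big|\sum_{j\ne i}\phi^{ij}_t\one_{\{v^j_t\le\sqrt N\}}\Big|+\frac{h^i_t}{\sqrt N}\one_{\{v^i_t\le\sqrt N\}} .
\]
By \eqref{hbound},
\begin{equation}\label{split}
|\eta^i_{\nu,t}|\le\frac{[X^i_t]^\gamma}{\sqrt N}\Big(\zeta^i_t+\sum_{j\ne i}\chi^j_t\Big)+\frac{\chi^i_t}{\sqrt N}.
\end{equation}
The variable $\xi_j:=\|\chi^j\|_{\nu,T}$ is $\G^j$-measurable and at most $\theta_j$. Since $v\one_{\{v>\sqrt N\}}\le v^2/\sqrt N$, we have $\E\xi_j\le K/N$. So $\sum_j(\xi_j\wedge1)$ is moderate.

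\emph{Step 2: $Z_i:=\|\zeta^i\|_{2,T}$ and $\sum_iw_i^2Z_i^2$ are moderate.}
Let $\psi_j:=N^{-1/2}\phi^{ij}\one_{\{v^j\le\sqrt N\}}$. If $\nu=1$, we fix $t$ and regard $\psi_j$ as a vector in $\R^d$. If $\nu=2$, we regard it as an element of $L^2([0,T];\R^{d\times l})$. Its norm is at most $1\wedge(v^j/\sqrt N)$.

Given $\G^i\vee\G^k$, the $\psi_j$ with $j\notin\{i,k\}$ are independent. The corresponding $\phi^{ij}$ are conditionally centred, so the conditional mean of each $\psi_j$ has norm at most $K/N$. Lemma \ref{lem:classical}(iii) and \eqref{expo}, applied to $1\wedge((v^j)^2/N)$, bound every conditional moment of their sum. The term $j=k$ and the last term of $\zeta^i$ have norm at most $1$. Hence $Z_i$ is moderate; for $\nu=1$ we also use Jensen's inequality in time.

By H\"older's inequality, $(\sum_iw_i^2Z_i^2)^m\le\sum_iw_i^2Z_i'$, where $Z_i':=Z_i^{2m}(\sum_jw_j^2)^{m-1}$ is moderate. Given $\G^k$, the term $i=k$ has mean at most $K$. Each other term has mean at most $K(\E\theta_i^{p_0/\gamma})^{2\gamma/p_0}\le K/N$, by H\"older's inequality and $p_0/\gamma>2$. So $\sum_iw_i^2Z_i^2$ is moderate.

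\emph{Step 3: the bounds up to $\tau_0$.}
For $t<\tau_0$ we have $[X^i_t]^\gamma/\sqrt N\le w_i$, so \eqref{split} gives $|\eta^i_{\nu,t}|\le w_i(\zeta^i_t+\sum_j\chi^j_t)$. Also $\|\chi^j\|_{\nu,\tau_0}\le\xi_j\wedge1$. Therefore
\begin{align*}
\|\eta^i_\nu\|_{\nu,\tau_0}&\le w_i\Big(KZ_i+\sum_j(\xi_j\wedge1)\Big),\\
\|\eta_\nu\|_{\nu,\tau_0}&\le K\Big(\sum_iw_i^2Z_i^2\Big)^{1/2}+\Big(\sum_iw_i^2\Big)^{1/2}\sum_j(\xi_j\wedge1).
\end{align*}
These are the first two claims.

\emph{Step 4: the bound up to $T$.}
Let $u_i:=\theta_i\one_{\{\theta_i>1\}}$. Then $\theta_i\le w_i+u_i$ and $\xi_j\le(\xi_j\wedge1)+u_j$. By \eqref{split},
\[
\|\eta_\nu\|_{\nu,T}\le K\Big(\sum_i\theta_i^2Z_i^2\Big)^{1/2}+\sum_j\xi_j\Big\{1+\Big(\sum_{i\ne j}\theta_i^2\Big)^{1/2}\Big\}\le Z+R,
\]
where $R:=\sum_iu_iZ_i''+\sum_{i\ne j}u_iu_j$ with moderate $Z_i''$. Let $n:=\sum_i\one_{\{\theta_i>1\}}$, to which \eqref{expo} applies. The two sums in $R$ have at most $n$ and $n^2$ nonzero terms. Thus
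\[
\E R^p\le K\sum_i\E\big[u_i^p(nZ_i'')^p\big]+K\sum_{i\ne j}\E\big[u_i^pu_j^pn^{2p}\big]\le KN^{1-p/2}+KN^{2-p}.
\]
Here we conditioned on $\G^i$ in the first sum and on $\G^i\vee\G^j$ in the second. As $p\ge2$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poc}}

Let $e^i:=X^{i,N}-X^i$ and $e:=(e^1,\dots,e^N)$. Set
\[
\tau:=\tau_0\wedge\inf\{t:\max_i|e^i_t|\ge1\}.
\]
Fix $c$ with $p<2c+1<p_1$.

\emph{Step 1: stability of any set of particles.}
Let $I\subset\{1,\dots,N\}$. Put $\hat X^j:=X^j$ for $j\in I$, and $\hat X^j:=X^{j,N}$ for $j\notin I$. For $i\in I$, the drift ($\nu=1$) and the diffusion coefficient ($\nu=2$) of $e^i$ equal $\frac1N\sum_j\Delta^{ij}_\nu+\rho^i_\nu$, where
\begin{align*}
\Delta^{ij}_\nu&:=a_\nu(X^{i,N},X^{j,N})-a_\nu(X^i,\hat X^j),\\
\rho^i_\nu&:=\eta^i_\nu+\frac1N\sum_{j\notin I}\big\{a_\nu(X^i,X^{j,N})-a_\nu(X^i,X^j)\big\}.
\end{align*}
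For $j\in I$, combine the terms $(i,j)$ and $(j,i)$ and use \eqref{pair-a}. For $j\notin I$, use \eqref{pair-a} with $y=y'$. This gives
\[
\frac1N\sum_{i\in I}\sum_{j=1}^N\Big\{\ip{e^i}{\Delta_1^{ij}}+\tfrac{p_1-1}2|\Delta_2^{ij}|^2\Big\}\le K\sum_{i\in I}|e^i|^2 .
\]
Write $U:=(e^i)_{i\in I}$ and $\rho_\nu:=(\rho^i_\nu)_{i\in I}$. By Jensen's and Young's inequalities, the drift $\alpha$ and the diffusion matrix $\Gamma$ of $U$ satisfy
\begin{equation}\label{stabI}
\ip U\alpha+c|\Gamma|^2\le K|U|^2+|U||\rho_1|+K|\rho_2|^2 .
\end{equation}
So Lemma \ref{lem:stab} applies to $U$.

For $t<\tau$ we have $|e^j_t|\le1$ and $[X^j_t]^q\le\sqrt N\,w_j$ for all $j$. By \eqref{poly} and Remark \ref{rem:cons},
\begin{equation}\label{outside}
|\rho^i_{\nu,t}-\eta^i_{\nu,t}|\le\frac K{\sqrt N}\sum_{j\notin I}(w_i+w_j)|e^j_t|,\qquad t<\tau .
\end{equation}

\emph{Step 2: all particles but one.}
We show that $D:=\sup_{t\le\tau}|e_t|$ is moderate. Fix $k$ and take $I=\{i:i\ne k\}$. The right side of \eqref{outside} is at most $K/\sqrt N$. Hence $\|\rho_\nu\|_{\nu,\tau}\le K+\|\eta_\nu\|_{\nu,\tau_0}$, which is moderate by Lemma \ref{lem:samp}.

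Enlarge the filtration by adding $\G^k$ at time zero. The $W^i$, $i\ne k$, remain Brownian motions, and they are the only integrators in the equation for $U$. Up to time $\tau$, each component of $U$ has norm at most $1$. Lemma \ref{lem:stab}(iii) gives $\E[\sup_{t\le\tau}|U_t|^m\mid\G^k]\le K_m$ for all $m\ge2$. Since $|e_t|\le1+|U_t|$ for $t\le\tau$, and $k$ was arbitrary, $D$ is moderate.

\emph{Step 3: one particle.}
Take $I=\{k\}$. By the Cauchy--Schwarz inequality, the right side of \eqref{outside} is at most
\[
K\Big\{w_k+N^{-1/2}\Big(\sum_jw_j^2\Big)^{1/2}\Big\}D\le\theta_kZ .
\]
With Lemma \ref{lem:samp}, this gives $\|\rho_\nu^k\|_{\nu,\tau}\le\theta_kZ$. Lemma \ref{lem:stab}(ii) and \eqref{thetaZ} now yield, for every moderate $Z'\ge1$,
\begin{equation}\label{before}
\E\Big[Z'\sup_{t\le\tau}|e^k_t|^p\Big]\le K\E[\theta_k^pZ]\le KN^{-p/2}.
\end{equation}

\emph{Step 4: all particles.}
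By the definition of $\tau$, we have $\one_{\{\tau<T\}}\le\sum_k(|e^k_\tau|^p+\theta_k^p)$. So \eqref{thetaZ} and \eqref{before} give
\begin{equation}\label{bad}
\E[Z\one_{\{\tau<T\}}]\le KN^{1-p/2}\qquad\text{for every moderate }Z .
\end{equation}
Take $I=\{1,\dots,N\}$, so that $\rho_\nu=\eta_\nu$. Apply Lemma \ref{lem:stab}(i) from time $\tau$ onwards, on the $\mathcal F_\tau$-measurable event $\{\tau<T\}$. By Lemma \ref{lem:samp}, Step 2 and \eqref{bad},
\begin{equation}\label{after}
\E\Big[\one_{\{\tau<T\}}\sup_{\tau\le t\le T}|e_t|^p\Big]\le K\E\Big[\one_{\{\tau<T\}}\big(D+\|\eta_1\|_{1,T}+\|\eta_2\|_{2,T}\big)^p\Big]\le KN^{1-p/2}.
\end{equation}
Since $p\ge2$, we have $\sum_k|e^k_t|^p\le|e_t|^p$. Hence
\[
\sup_{t\le T}\sum_k|e^k_t|^p\le\sum_k\sup_{t\le\tau}|e^k_t|^p+\one_{\{\tau<T\}}\sup_{\tau\le t\le T}|e_t|^p .
\]
By \eqref{before} and \eqref{after}, the right side has mean at most $KN^{1-p/2}$. This is the second inequality in \eqref{main}. The first follows from exchangeability. Finally, for $p>2$,
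\[
\sup_{t\le T}|e^i_t|^{p-2}\le\sup_{t\le\tau}|e^i_t|^{p-2}+\one_{\{\tau<T\}}\Big(1+\sup_{\tau\le t\le T}|e_t|^p\Big),
\]
and the last claim follows from Jensen's inequality and \eqref{before}--\eqref{after}. \qed

\section{Exactness of the range}\label{sec:opt}

\begin{theorem}[Failure of the rate beyond $p_0/\gamma_q$]\label{thm:opt}
Let $d\ge2$, $T>0$, $q>0$, $p_0>2(q+1)$ and $p>p_0/\gamma_q$. There are an odd map $F$, a time-independent map $b$ and an initial value $X_0$ with the following properties. Assumptions \ref{A1}--\ref{A3} and \ref{A4} hold for $f(x,y)=F(x-y)$ and $g=\sigma=0$, with $\gamma=\gamma_q$ and arbitrary $p_1,\kappa$. Moreover,
\[
\limsup_{N\to\infty}N^{p/2}\sup_{t\le T}\E|X^{1,N}_t-X^1_t|^p=\infty .
\]
\end{theorem}

By adding idle coordinates, we may assume $d=2$. Either $pq>p_0$ or $p\beta_q>p_0$, and we treat the two cases in turn. Both use fast rotations, which do not affect one-sided Lipschitz constants.

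Let $J$ be the rotation by $\pi/2$, let $\mathbf e=(1,0)$, and let $\omega(s):=\min\{(s-1)^+,1\}$. Define
\[
\Psi^\pm(w):=\pm\omega(|w|)^2Jw-4\omega(|w|)\frac w{|w|},\qquad\psi^\pm(w):=\pm Jw+\Psi^\mp(w).
\]
These maps are odd and Lipschitz. For $|w|\le1$ we have $\Psi^\pm(w)=0$ and $\psi^\pm(w)=\pm Jw$. For $|w|\ge2$ we have $\Psi^\pm(w)=\pm Jw-4w/|w|$. Also $|\psi^\pm|\le6$ everywhere.

If a vector $h$ has radial component $h_1$ and tangential component $h_2$ at $w$, then almost everywhere
\[
\ip h{\nabla\Psi^\pm(w)h}=\pm2\omega\omega'|w|h_1h_2-4\omega'h_1^2-4\omega h_2^2/|w|\le0 .
\]
Indeed, the first term vanishes unless $1<|w|<2$, and there it is at most $2\omega(h_1^2+h_2^2)$. So $\Psi^\pm$ and $\psi^\pm$ have one-sided Lipschitz constant $0$.

\subsection{Amplification of fluctuations: the case $pq>p_0$}

\emph{The model.}
Fix $s\in(p_0,pq)$. For $n\ge1$ let
\[
R_n=10^{4^n},\qquad z_n=R_n\mathbf e,\qquad k_n=R_n^q,\qquad m_n=R_n^{-s}.
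\]
Let $z_0=0$ and $m_0=1-\sum_{n\ge1}m_n$, and let $X_0=z_n$ with probability $m_n$. Then $X_0\in L^{p_0}$. Also $m_nk_n^2\le R_n^{-2}$, so $S:=\sum_{n\ge1}m_nk_n^2<10^{-7}$.

Let $\psi_n^\pm(w):=(1-\omega(|w|))\psi^\pm(k_nw)$. This map is odd, is supported in $\{|w|\le2\}$, and equals $\pm k_nJw$ for $|w|\le1/k_n$. Its Lipschitz constant is $O(k_n)$, and its one-sided Lipschitz constant is at most $6$.

Let $\phi$ be a bounded Lipschitz map that equals $\mathbf e/m_1$ on the unit ball around $z_1$, equals $-\mathbf e/m_2$ on the unit ball around $z_2$, and vanishes on the unit balls around the other atoms. Set
\[
F(z)=\sum_{n\ge1}\{\psi^+_n(z-z_n)+\psi^+_n(z+z_n)\},\qquad b(x,y)=m_0\sum_{n\ge1}\psi^-_n(x-z_n)+\phi(y).
\]
The supports in each sum are disjoint, so the assumptions hold. We have $F(z_i-z_j)=0$ for all $i,j$, and $\E\phi(X_0)=0$. Hence $X_t=X_0$ solves \eqref{MV}.

\emph{The event.}
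Let $n$ be large and $N=\lceil m_n^{-2}\rceil$. Let $\hat m_j$ be the fraction of particles starting at $z_j$, and put $v=\frac1N\sum_i\phi(X_0^i)$. Consider the event
\[
\hat m_j=0\ \ (j>n),\qquad\hat m_j\le2m_j\ \ (1\le j\le n),\qquad|\hat m_0-m_0|\le k_n^{-2},\qquad1\le\sqrt N|v|\le2 .
\]
Condition on $X_0^1=z_n$. The first three requirements then fail with probabilities $O(Nm_n^4)$, $O(1/(Nm_n))$ and $O(k_n^4/N)$, by the union bound and Chebyshev's inequality. All three tend to zero. By the central limit theorem, the conditional probability of the event is at least a constant $c>0$ for large $n$.

\emph{The dynamics on the event.}
All particles starting at $z_j$ have the same displacement $u_j(t)$. As long as $k_n(|u_j|+|u_0|)\le1$ for all $j\le n$, system \eqref{IPS} reads
\[
\dot u_0=\sum_{j=1}^n\hat m_jk_jJ(u_0-u_j)+v,\qquad\dot u_j=k_jJ\{(\hat m_0-m_0)u_j-\hat m_0u_0\}+v\quad(1\le j\le n).
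\]
Consider this linear system for $t\le1$, and let $U_t:=\sup_{t'\le t}|u_0(t')|$. As $\ip{u_j}{Ju_j}=0$, we have $|u_j(t)|\le t(k_jU_t+|v|)$. Substituting this into the first equation gives $|u_0(t)-tv|\le2S(2U_t+t|v|)$. Therefore
\[
U_t\le2t|v|,\qquad|u_0(t)-tv|\le t|v|/2,\qquad|u_j(t)|\le3k_n|v| .
\]
Since $k_n^2|v|\le2k_n^2m_n\to0$, the linear system describes \eqref{IPS} on all of $[0,1\wedge T]$ for large $n$. Integrating the equation for $u_n$ and using $\hat m_0\ge1/2$, we find
\[
|u_n(t)|\ge\frac{k_n}2\Big|\int_0^tu_0\Big|-3k_n^2|\hat m_0-m_0||v|-|v|\ge\Big(\frac{k_nt^2}8-4\Big)|v| .
\]
Take $t=1\wedge T$. For large $n$,
\[
N^{p/2}\E|X_t^{1,N}-X_t^1|^p\ge c\,m_n(k_nt^2/8-4)^p .
\]
This tends to infinity because $m_nk_n^p=R_n^{pq-s}$.

\subsection{Feedback of an impulse: the case $p\beta_q>p_0$}

\emph{The model.}
We choose radii $r_n\ge2$ inductively. Put $k_n=r_n^q$, $R_n=k_nr_n$ and $R_0=0$, and require $r_{n+1}\ge4R_n$. Set
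\[
F(z)=\sum_{n\ge1}R_n\Psi^+(z/r_n),\qquad b(x,y)=b(x)=\sum_{n\ge1}R_n\Psi^-(x/r_n).
\]
The sums are locally finite and have one-sided Lipschitz constant $0$. Almost everywhere, $|\nabla F(z)|\le K\sum_{r_n\le|z|}r_n^q\le K|z|^q$. Let $X_0=R_n\mathbf e$ with probability $m_n=2^{-n}R_n^{-p_0}$, and let $X_0=0$ otherwise. The assumptions hold.

Suppose that $r_1,\dots,r_{n-1}$ are fixed. Write $r,k,R$ for $r_n,k_n,R_n$, and put $\lambda=\sum_{j<n}k_j$. We let $r\to\infty$. All $O(\cdot)$ and $o(\cdot)$ terms below may depend on the earlier radii. They are uniform in the later radii and on the event defined next.

\emph{The event.}
For $\alpha\in\{1,2\}$, take $N=\lceil k^2/\alpha\rceil$. Let $E_\alpha$ be the event that $X_0^1=R\mathbf e$ and $|X_0^j|\le R_{n-1}$ for $2\le j\le N$. Since $N\le R^2+1$ and $p_0>2$, for large $r$ we have
\[
\mathbb P(E_\alpha)\ge m_n(1-NR^{-p_0})\ge m_n/2 .
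\]

\emph{The dynamics on the event.}
Write $y=X^{1,N}$ and $x^j=X^{j,N}$ for $j\ge2$. Rescale by setting $Y=y/R$ and $\xi=\frac1{Nr}\sum_{j\ge2}x^j$. As long as
\begin{equation}\label{region}
|Y-\mathbf e|\le1/2,\qquad\max_j|x^j|\le r/2,
\end{equation}
the terms of $F$ and $b$ with index above $n$ do not contribute. The $n$-th terms also vanish at $x^j$ and at $x^j-x^{j'}$. So, for large $r$,
\begin{align*}
F(y-x^j)&=(\lambda+k)J(y-x^j)-4R\tfrac{y-x^j}{|y-x^j|}+O(1),&F(x^j-x^{j'})&=O(r),\\
b(y)&=-(\lambda+k)Jy-4R\tfrac y{|y|}+O(1),&b(x^j)&=-\lambda Jx^j+O(1).
\end{align*}
The forces $F(x^j-x^{j'})$ cancel in $\dot\xi$, because $F$ is odd. Using $R=kr$ and $k^2/N\to\alpha$, we obtain
\begin{equation}\label{limit}
\dot Y=-J\xi-8Y/|Y|+o(1),\qquad\dot\xi=-\lambda J\xi-\alpha JY+o(1).
\end{equation}
We also have $|\dot x^j|=O(r)$, $Y(0)=\mathbf e$ and $\xi(0)=o(1)$. Hence \eqref{region} persists on an interval $[0,t_0]\subset[0,T]$, with $t_0>0$ independent of large $r$.

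Let $(Y_\alpha,\xi_\alpha)$ solve \eqref{limit} without the error terms, starting from $(\mathbf e,0)$. By Gr\"onwall's lemma, $Y\to Y_\alpha$ uniformly on $[0,t_0]$. Direct differentiation gives $\dot Y_\alpha(0)=-8\mathbf e$ and $\ddot Y_\alpha(0)=-\alpha\mathbf e$. So there is $t\in(0,t_0]$ with $\delta:=|Y_1(t)-Y_2(t)|>0$. Both $t$ and $\delta$ depend only on the earlier radii and on $T$.

There is no noise, so on $\{X_0^1=R\mathbf e\}$ the position $X^1_t$ is a deterministic point that does not depend on $N$. Whatever the later radii are, this point is at distance at least $\delta R/2$ from $RY_\alpha(t)$ for one of the two values of $\alpha$. For that value and large $r$, we have $|X^{1,N}_t-X^1_t|\ge\delta R/4$ on $E_\alpha$. Since $kR=R^{\beta_q}$,
\[
N^{p/2}\E|X^{1,N}_t-X^1_t|^p\ge\Big(\frac{k^2}2\Big)^{p/2}\Big(\frac{\delta R}4\Big)^p\frac{m_n}2=c_nR^{p\beta_q-p_0},
\]
with $c_n>0$ independent of $r$. Choose $r_n$ so large that all the estimates above hold and the right side exceeds $n$. This completes the induction and the proof of Theorem \ref{thm:opt}. \qed

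\appendix
\section{Auxiliary results}\label{app}

\subsection*{Classical results}

\begin{lemma}\label{lem:classical}
\textnormal{(i) (\cite[Theorem 3.1.1]{PR})} Let $B(t,x)$ and $\Sigma(t,x)$ be Borel, locally bounded and continuous in $x$. Suppose that
\[
2\ip{x-x'}{B(t,x)-B(t,x')}+|\Sigma(t,x)-\Sigma(t,x')|^2\le K|x-x'|^2,\qquad2\ip x{B(t,x)}+|\Sigma(t,x)|^2\le K[x]^2 .
\]
Then the SDE with coefficients $B,\Sigma$ has a unique strong solution for every initial value.

\textnormal{(ii) (Garsia--Neveu, \cite[Chapter VI]{DM})} Let $C$ be continuous, adapted and increasing, with $C_0=0$. Let $Y\ge0$ satisfy $\E[C_T-C_\tau\mid\mathcal F_\tau]\le\E[Y\mid\mathcal F_\tau]$ for all stopping times $\tau\le T$. Then $\E C_T^m\le m^m\E Y^m$ for all $m\ge1$.

\textnormal{(iii) (Marcinkiewicz--Zygmund; see \cite{LT})} Let $\psi_j$ be finitely many independent bounded random elements of a separable Hilbert space, and let $m\ge2$. Then
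\[
\E\Big\|\sum_j(\psi_j-\E\psi_j)\Big\|^m\le c_m\E\Big(\sum_j\|\psi_j\|^2\Big)^{m/2},
\]
where $c_m$ depends only on $m$.
\end{lemma}

\subsection*{Consequences of monotonicity}

The next inequality is a standard device from the theory of monotone operators.

\begin{lemma}\label{lem:mono}
Suppose that $\ip{w-w'}{\Psi(w)-\Psi(w')}\le L|w-w'|^2$ for all $w,w'$. Then, for all $w,w_0$ and $r>0$,
\[
r|\Psi(w)|\le-\ip{w-w_0}{\Psi(w)}+L(|w-w_0|+r)^2+(|w-w_0|+r)\sup_{|w'-w_0|\le r}|\Psi(w')| .
\]
\end{lemma}

\begin{proof}
This is clear if $\Psi(w)=0$. Otherwise take $w'=w_0-r\Psi(w)/|\Psi(w)|$ in the hypothesis.
\end{proof}

Part (i) of the following lemma is also standard; compare \cite{PaRa}.

\begin{lemma}\label{lem:stab}
Let $dU=\alpha\,dt+\Gamma\,dB$ in a Euclidean space, where $B$ is a Brownian motion. Suppose that
\[
\ip U\alpha+c|\Gamma|^2\le L|U|^2+|U|\rho_1+\rho_2^2,
\]
where $c>1/2$ and $\rho_1,\rho_2\ge0$ are progressive. Suppose that $Q_t:=|U_0|+\|\rho_1\|_{1,t}+\|\rho_2\|_{2,t}$ is finite. Write $Q=Q_T$ and $U_*=\sup_{t\le T}|U_t|$. The following hold, with constants depending only on $c,L,T$ and the exponents.

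\textnormal{(i)} If $2\le r<2c+1$, then $\E U_*^r\le K\E Q^r$.

\textnormal{(ii)} If $U_0=0$ and $2\le p<r<2c+1$, then $\E[ZU_*^p]\le K\E[Z^{r/(r-p)}Q^p]$ for every random variable $Z\ge1$.

\textnormal{(iii)} Suppose that $U_0=0$ and $U=(U^j)_j$, where $dU^j=\alpha^jdt+\Gamma^jdB^j$ with independent $B^j$. If $|U^j|\le1$ for all $j$, then $\E[U_*^m\mid\mathcal F_0]\le K_m(1+\E[Q^m\mid\mathcal F_0])$ for every $m\ge2$.
\end{lemma}

\begin{proof}
Replacing $U_t$ by $e^{-Lt}U_t$, we may assume $L=0$. By localisation, we may assume that the quantities absorbed below are finite.

(i) Put $A=\int_0^T|U|^{r-2}|\Gamma|^2dt$ and $Y=Q^r+U_*^{r-1}Q+U_*^{r-2}Q^2$. It\^o's formula gives
\[
|U_t|^r+r\big(c-\tfrac{r-1}2\big)\int_0^t|U|^{r-2}|\Gamma|^2ds\le rY+M_t,
\]
where $M$ is a local martingale with $\langle M\rangle_T\le r^2U_*^rA$. Taking expectations shows that $\E A\le K\E Y$. The Burkholder--Davis--Gundy (BDG) inequality then gives $\E U_*^r\le K\E Y+\frac12\E U_*^r$. Young's inequality finishes the proof.

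(ii) Stop $U$ when $Q_t$ reaches $\lambda>0$. By (i), $\E[U_*^r\one_{\{Q<\lambda\}}]\le K\E(Q\wedge\lambda)^r$. In particular, $U_*=0$ almost surely on $\{Q=0\}$, and we omit that event. Multiply by $\lambda^{p-r-1}$ and integrate over $\lambda>0$. This gives $\E[U_*^rQ^{p-r}]\le K\E Q^p$. By H\"older's inequality,
\[
\E[ZU_*^p]\le\big(\E[U_*^rQ^{p-r}]\big)^{p/r}\big(\E[Z^{r/(r-p)}Q^p]\big)^{1-p/r}.
\]
The claim follows since $Z\ge1$.

(iii) Let $V=U_*^2+\int_0^T|\Gamma|^2dt$. The It\^o inequality above with $r=2$ gives $V\le K(Q^2+\sup_t|M_t|)$. Here
\[
\langle M\rangle_T\le4\int_0^T\sum_j|U^j|^2|\Gamma^j|^2dt\le4V .
\]
By the BDG inequality,
\[
\E V^{m/2}\le K\E Q^m+K\E V^{m/4}\le K\E Q^m+K+\tfrac12\E V^{m/2}.
\]
To get the conditional bound, apply this under $\mathbb P(\cdot\mid E)$ for each $E\in\mathcal F_0$ of positive probability.
\end{proof}

\subsection*{The strength of the extra symmetry condition}

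\begin{proposition}\label{prop:rigid}
Let $d\ge2$ and $p>2$. If $F:\R^d\to\R^d$ is continuous and satisfies \eqref{ES}, then $|F(z)|\le K(1+|z|)\log^2(2+|z|)$ for some constant $K$.
\end{proposition}

\begin{proof}
For $w=z-z'\ne0$, write $F(z)-F(z')=-\lambda w+w^\perp$ with $w^\perp\perp w$. Put $\Lambda(z,z'):=(1+|\lambda|)^{1/2}$.

Choose $n\perp w$ with $|n|=|w|$ and $\ip n{w^\perp}=|w||w^\perp|$. For $\varepsilon\in(0,1]$, define $u,v$ by $u-v=w$ and $u+v=\varepsilon w+n$. Then $|u|$ and $|v|$ are comparable to $|w|$, and $|u|^2-|v|^2=\varepsilon|w|^2$. So \eqref{ES} gives $|w^\perp|\le(\varepsilon|\lambda|+K/\varepsilon)|w|$. Taking $\varepsilon=1/\Lambda$, we get $|w^\perp|\le K\Lambda|w|$.

Given $z\ne0$, choose $z'\perp z$ with $|z'|=|z|/2$. Let $\lambda_i,\Lambda_i$, $i=1,2,3$, belong to the pairs $(z,0)$, $(z',0)$ and $(z,z')$. Comparing the three decompositions gives
\[
|(\lambda_3-\lambda_1)z+(\lambda_2-\lambda_3)z'|\le K|z|\max_i\Lambda_i .
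\]
By orthogonality, $\max_i\Lambda_i^2-\min_i\Lambda_i^2\le K\max_i\Lambda_i$. Hence $\Lambda(z,0)\le\Lambda(z',0)+K$.

By continuity, $\Lambda(\cdot,0)$ is bounded on $\{1\le|z|\le2\}$. Iteration gives $\Lambda(z,0)\le K\log(2+|z|)$ for $|z|\ge1$. Since $|F(z)-F(0)|\le K\Lambda(z,0)^2|z|$, the claim follows.
\end{proof}

\end{document}
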